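\documentclass[a4paper, leqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rmax}{\mathcal{R}_{\max}}

\begin{document}

\title{Devouring ends of arbitrary degree from prescribed start vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every end of a graph, a feasible vertex set $S$ is the set of start vertices of disjoint rays devouring the end if and only if some disjoint paths and rays of the end that start in $S$ devour it. For a class of ends that includes all countable ends and ends of every uncountable degree, we reduce this to a linking condition on finite paths. This extends a theorem of Gollin and Heuer.
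\end{abstract}
\maketitle

\section{Introduction}

In building a spanning structure in an infinite graph, it is often useful to remove some rays in such a way that nothing remains of a given end. Georgakopoulos~\cite{G} used this operation in his work on infinite Hamilton cycles. We study where such rays can be made to start.

A \textit{ray} is a one-way infinite path. Two rays of a graph $G$ are \textit{equivalent} if no finite vertex set separates them, and the classes of this relation are the \textit{ends} of~$G$. The elements of an end $\omega$ are its \textit{$\omega$-rays}. The \textit{degree} of $\omega$ is the supremum of the sizes of sets of disjoint $\omega$-rays, and $\omega$ is \textit{countable} if its degree is. A set of paths or rays \textit{devours} $\omega$ if its union meets every $\omega$-ray. A non-empty vertex set~$S$ is \textit{feasible} for $\omega$ if it is the set of start vertices of a set of disjoint $\omega$-rays. If these rays can be chosen to devour $\omega$, we call $S$ a \textit{devouring start set}.

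Georgakopoulos proved the following for finite $S$ and conjectured it for infinite~$S$. His conjecture was confirmed by Gollin and Heuer.

\begin{known}\cite{GH}
If $\omega$ is a countable end, then every feasible set $S$ is a devouring start set for $\omega$.
\end{known}

They also showed that this statement fails for an end of degree $\aleph_1$. The structure of uncountable ends has since been investigated in \cite{GKMP,PT}, but we know of no earlier result that decides from where such an end can be devoured.

Our main theorem makes no assumption on the end. An \textit{$S$-system} is a set of pairwise disjoint finite paths and $\omega$-rays, each starting in $S$. It need not use all of~$S$, and its members may run through further vertices of $S$ or cut them off from $\omega$.

\begin{theorem}\label{main}
Let $\omega$ be any end of a graph, let $S$ be feasible for $\omega$, and let $\cD$ be an $S$-system. Then there is a set $\cR'$ of disjoint $\omega$-rays whose set of start vertices is exactly $S$ such that every $\omega$-ray that meets $\bigcup\cD$ also meets $\bigcup\cR'$.

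In particular, a vertex set $S$ is a devouring start set if and only if it is feasible and some $S$-system devours $\omega$.
\end{theorem}

Thus every feasible superset of a devouring start set is a devouring start set. This is a statement of Cantor--Bernstein type, comparable to Pym's theorem for paths~\cite{P,DT}.

From Theorem~\ref{main} we derive criteria that only ask for finite paths, not necessarily disjoint, from one fixed vertex set to $S$. A family of paths is \textit{point-finite} (\textit{point-countable}) if every vertex lies on only finitely (countably) many of them. A \textit{hull function} $f$ assigns a countable vertex set to each vertex of $G$, and $X\subseteq V(G)$ is \textit{$f$-closed} if $f(x)\subseteq X$ for all $x\in X$. We call $\omega$ \textit{tame} if there is a hull function $f$ such that, for every $f$-closed set $X$, any two $\omega$-rays in the same component of $G-X$ are equivalent in that component. All countable ends are tame. So are the standard examples of ends of large degree: those of complete graphs and those of Cartesian products of a ray with a connected graph.

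\begin{theorem}\label{criteria}
Let $\omega$ be an end of a graph, let $S$ be feasible for $\omega$, and let $W$ be the set of vertices on an arbitrary inclusion-maximal set of disjoint $\omega$-rays. Each of the following statements implies the next.
\begin{enumerate}
\item[(i)] There is a point-finite family $(P_w)_{w\in W}$ in which $P_w$ is a $w$--$S$ path.
\item[(ii)] $S$ is a devouring start set for $\omega$.
\item[(iii)] There is a point-countable family $(P_w)_{w\in W}$ in which $P_w$ is a $w$--$S$ path.
\end{enumerate}
If $\omega$ is tame, then \textup{(ii)} and \textup{(iii)} are equivalent.
\end{theorem}

For a countable end, $W$ is countable and (iii) always holds. So Theorem~\ref{criteria} contains the theorem of Gollin and Heuer, which our proofs do not use.

Section~3 begins with two examples that exist in every uncountable degree. The first shows that the obvious necessary counting condition on separators is not sufficient, even for tame ends. The second shows that tameness cannot be omitted from the last sentence of Theorem~\ref{criteria}. We then prove Theorem~\ref{main}. In Section~4 we prove Theorem~\ref{criteria} and describe the obstructions for tame ends. For ends that are not tame, we have the equivalence in Theorem~\ref{main} but no description by obstructions. By the second example, such a description would have to include one of all bipartite graphs without a perfect matching.

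\section{Preliminaries}

Graphs are simple and undirected, and our notation follows \cite{D}. Countable sets may be finite. Every finite path has a specified start vertex, and may consist of this vertex alone. We write concatenations of paths and rays by juxtaposition. For a finite vertex set $X$, we let $C(X,\omega)$ be the component of $G-X$ in which the $\omega$-rays have their tails. An $\omega$-ray in a subgraph of $G$ is a ray of that subgraph which belongs to the end $\omega$ of~$G$.

Whenever $G$ and $\omega$ are given, $\Rmax$ denotes an inclusion-maximal set of disjoint $\omega$-rays and $W:=V(\bigcup\Rmax)$. By maximality, $W$ meets every $\omega$-ray.

Let us verify the examples of tame ends. If $\omega$ is countable, put $f(v):=W$ for all~$v$. Then an $f$-closed set is empty or meets every $\omega$-ray, so $\omega$ is tame. In a complete graph any hull function will do. Finally, let $R$ be a ray and $\Gamma$ a connected graph. After deleting a finite set from the Cartesian product $R\times\Gamma$, all but finitely many vertices lie in one component, so $R\times\Gamma$ has just one end. Let $f$ map each vertex $(r,a)$ to the vertex set of the ray $R\times a$. Deleting an $f$-closed set leaves components of the form $R\times\Gamma'$ with $\Gamma'$ connected. These are one-ended, so the end of $R\times\Gamma$ is tame.

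For closed unbounded and stationary sets see \cite{J}. We use Fodor's lemma in the following form: if $\alpha(\delta)<\delta$ for all ordinals $0<\delta<\aleph_1$, then $\alpha$ is constant on an uncountable set.

Twice we use the following standard bookkeeping. If a recursion of length $\N$ starts with one task and each step creates countably many new tasks, then the steps can be scheduled so that every task is attended to infinitely often.

\section{Theorem}

We start with the examples. Let $X\subseteq V(G)$ and let $B$ be a union of components of $G-X$. A ray that starts in $S$ and meets $B$ must meet $X$ or start in $B$, and it meets only countably many members of any set of disjoint rays. Hence every devouring start set $S$ satisfies the following condition.
\begin{enumerate}
\item[(N)] For all such $X$ and $B$, every set of disjoint $\omega$-rays in $B$ has size at most $\lambda:=|X|+|S\cap V(B)|+\aleph_0$.
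\end{enumerate}
This is the condition violated by the example in \cite{GH}. It is natural to ask whether every feasible set satisfying (N) is a devouring start set.\footnote{As we recall it, the journal version of \cite{GH} poses a question of this kind. It does not appear in the preprint from which we worked, and the formulation (N) is ours.} The answer is negative for every uncountable degree $\kappa$.

\medskip\noindent\textit{First example.}
Let $\Gamma$ consist of a complete graph on $\{a_\alpha\;;\;\alpha<\kappa\}$ and vertices $b_\delta$ for $0<\delta<\aleph_1$, where $b_\delta$ is adjacent precisely to the $a_\alpha$ with $\alpha<\delta$. The end of $G:=R\times\Gamma$ is tame and has degree $\kappa$. The start vertices of the rays $R\times a_\alpha$ form a feasible set $S$.

To verify (N) we show that $|B|\le\lambda$. All but at most $\lambda$ of the rays $R\times a_\alpha$ avoid $X$ and start outside $B$, and these avoid $B$. This suffices if $\lambda\ge\aleph_1$. If $\lambda=\aleph_0$, then one of these rays has an index $\alpha_0<\aleph_1$. Every ray $R\times b_\delta$ with $\delta>\alpha_0$ that avoids~$X$ then avoids $B$ too, so $B$ is countable.

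Suppose that some disjoint rays starting in $S$ devour the end. For each $\delta$, one of them enters $R\times b_\delta$ by an edge from a vertex $x_\delta\in R\times a_{\alpha(\delta)}$, where $\alpha(\delta)<\delta$. By Fodor's lemma, and since $R$ is countable, uncountably many of the $x_\delta$ coincide. But a vertex has at most two incident edges on our rays, a contradiction.

\medskip\noindent\textit{Second example.}
Let $H$ be a non-empty graph and $T\subseteq V(H)$. Form $G$ from $\kappa$ disjoint copies of $H$ and a new ray $Z$ by joining every vertex of $Z$ to all vertices of all copies. No finite set disconnects $G$, so it has just one end. Let $S$ consist of the start vertex of $Z$ and the vertices of all copies of $T$. We claim:
\begin{quote}
$S$ is a devouring start set if and only if $T$ is the set of start vertices of a set of disjoint rays in $H$ whose union meets every ray of $H$.
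\end{quote}
Given such rays in $H$, their copies together with $Z$ devour the end of $G$. Conversely, take disjoint devouring rays whose set of start vertices is $S$. Only countably many of them meet $Z$, so some copy of $H$ avoids all those that do. The rays meeting this copy lie inside it and are as required.

If $H$ is a double ray and $|T|=1$, then the end has degree $\kappa$, and $S$ is feasible but is not a devouring start set. Yet (iii) holds, since every vertex can be joined to $S$ within $Z$ or within its own copy of $H$. So (iii) does not imply (ii) in general. Nor does (ii) imply (i), as a single ray shows.

Next let $H$ arise from any bipartite graph with classes $T$ and $T'$ by attaching a new ray at each vertex of $T'$. If disjoint rays in $H$ have $T$ as their set of start vertices, then each consists of a $T$--$T'$ edge followed by an attached ray. Hence $S$ is a devouring start set if and only if the bipartite graph has a perfect matching.

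\medskip
To recognise limits of paths as $\omega$-rays we need the following lemma. Its case $\cD=\emptyset$ is \cite[Lemma~2]{GH}.

\begin{lemma}\label{limit}
Let $S$ be feasible for $\omega$ and let $\cD$ be an $S$-system. Every $\omega$-ray meets $W$ infinitely often, and every ray that meets $U:=W\cup V(\bigcup\cD)$ infinitely often is an $\omega$-ray.
\end{lemma}

\begin{proof}
The first assertion holds because $W$ meets every tail of an $\omega$-ray.

Let $X$ be a finite vertex set and $C:=C(X,\omega)$. In a set of disjoint $\omega$-rays, all but finitely many lie in $C$, and each of the others has only finitely many vertices outside $C$. So only finitely many vertices of $W\cup S$ lie outside $C$. Therefore all but finitely many members of $\cD$ avoid $X$ and start in $C$, and thus lie in $C$. Each remaining member has only finitely many vertices outside $C$. Hence $U\setminus V(C)$ is finite, and a ray meeting $U$ infinitely often has a tail in $C$. As $X$ was arbitrary, it is an $\omega$-ray.
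\end{proof}

In the proof of Theorem~\ref{main} we grow initial segments while keeping them extendable to disjoint $\omega$-rays, and in the end use the final rays to show that a rejected extension would have been possible. This scheme is due to Gollin and Heuer. Their extensions deal with the vertices of $W$ one by one and depend on only finitely many edges having been fixed so far. We use a different rule: a segment that has reached a member of~$\cD$ follows it for one more edge whenever it can. This rule still works after infinitely many rays have been completed. Moreover, each application of it disturbs only countably many rays, which allows us to pass limit steps.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be as in Lemma~\ref{limit}. If $y$ lies on a member of $\cD$ and is not its last vertex, let $y^+$ be the next vertex on that member. A \textit{linkage} is a family $(R_s)_{s\in S}$ of disjoint $\omega$-rays in which $R_s$ starts at $s$.

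We maintain a linkage $(R_s)_{s\in S}$ and, for every $s$, an initial segment $P_s$ of $R_s$. This is either a finite path or the whole of $R_s$; in the latter case $s$ is \textit{finished}. The rays $R_s$ may be changed, but the segments $P_s$ will only grow. We start with any linkage and with $P_s:=s$ for all $s$.

\medskip\noindent\textit{Moves.}
Let $s$ be unfinished and let $y$ be the last vertex of $P_s$. A \textit{move at $s$} depends on whether the following holds.
\begin{enumerate}
\item[$(\ast)$] The vertex $y^+$ is defined, and there is a linkage $(Q_t)_{t\in S}$ such that $P_t$ is an initial segment of $Q_t$ for every $t\in S$ and $y^+$ is the successor of $y$ on $Q_s$.
\end{enumerate}

If $(\ast)$ holds, choose such a linkage. Let $T$ be the smallest subset of $S$ that contains~$s$ and contains $u$ whenever $R_u$ meets $Q_t$ for some $t\in T$. Each $Q_t$ meets only countably many of the disjoint rays $R_u$, so $T$ is countable. Replace $R_t$ by $Q_t$ for all $t\in T$. By the definition of $T$, the result is a linkage. Then extend $P_s$ by the edge $yy^+$.

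If $(\ast)$ fails, keep the linkage and extend $P_s$ along $R_s$ up to the first vertex of $U$ after $y$. There is such a vertex by Lemma~\ref{limit}.

In both cases the move has the following properties.
\begin{enumerate}
\item The path $P_s$ becomes longer. Its new last vertex lies in $U$, and no other new vertex does. All other segments are unchanged.
\item Only countably many rays $R_t$ are changed, and none with $t$ finished.
\end{enumerate}

\medskip\noindent\textit{Rounds.}
A \textit{round} is a sequence of moves indexed by $\N$. At its beginning we declare one unfinished vertex of $S$ \textit{active}. Whenever a move changes a ray $R_t$, we declare $t$ active for the rest of the round. We move only at active vertices, which are unfinished by (2). Also by (2), we can schedule the moves so that infinitely many are made at each active vertex.

At the end of the round, for every active $t$, we redefine both $P_t$ and $R_t$ as the union of the values taken by $P_t$ during the round. By (1) and Lemma~\ref{limit}, this is an $\omega$-ray. Two such unions are disjoint, since the two growing segments were disjoint at all times. If $u$ never became active, then $R_u$ was unchanged throughout the round, so it avoids every value of $P_t$ and hence their union. Thus we again have a linkage. All active vertices are now finished, and nothing has changed for the others.

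We perform rounds transfinitely as long as there is an unfinished vertex. For each~$t$, the pair $(R_t,P_t)$ is altered in at most one round. At a limit step we give it its eventual value. Any two rays have taken their eventual values together at some earlier step, so we still have a linkage. Since every round finishes a vertex, the process ends with a linkage $(R'_s)_{s\in S}$ in which all vertices are finished. Let $\cR':=\{R'_s\;;\;s\in S\}$. Infinitely many moves were made at each $s$, so (1) yields:
\begin{enumerate}
\item[(3)] Every vertex of $U$ on $R'_s$ was the last vertex of $P_s$ at the beginning of some move at $s$.
\end{enumerate}

\medskip\noindent\textit{The set $\cR'$ is as required.}
Suppose that some $\omega$-ray meets a member $D$ of $\cD$ but avoids $\bigcup\cR'$. Let $C$ be the component of $G-V(\bigcup\cR')$ containing this ray, and let $x$ be the first vertex of $D$ in $C$. As $D$ starts in $S\subseteq V(\bigcup\cR')$, we have $x=y^+$ for some $y\in D$. The vertex $y$ lies outside $C$ and has a neighbour in $C$, so $y\in R'_s$ for some~$s$. By (3), some move at $s$ began with $P_s=sR'_sy$.

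Since $C$ is connected and contains an $\omega$-ray, it contains an $\omega$-ray $Q$ starting at~$x$. Put
\[
Q_s:=sR'_sy\,xQ\qquad\text{and}\qquad Q_t:=R'_t\quad\text{for } t\neq s.
\]
This is a linkage because $Q$ avoids $\bigcup\cR'$. It extends all segments as they were at the beginning of that move. Hence $(\ast)$ held, and the move added $x$ to $P_s$. So $x\in R'_s$, contradicting $x\in C$.

The second assertion of the theorem follows, since every set of disjoint $\omega$-rays starting in $S$ is an $S$-system.
\end{proof}

As the members of $\cD$ may be finite and need not be extendable to rays, they can often be chosen greedily.

\begin{corollary}
Let $\omega$ be an end of $G$ of infinite degree $\kappa$, and let $S$ be feasible. Suppose that, whenever $|X|<\kappa$, every component of $G-X$ containing an $\omega$-ray meets~$S$. Then $S$ is a devouring start set. In particular, if $G$ is $\kappa$-connected, then every feasible set of size $\kappa$ is a devouring start set.
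\end{corollary}

\begin{proof}
Write $W=\{w_\alpha\;;\;\alpha<\kappa\}$. In step $\alpha$, let $X$ be the set of vertices on the finite paths chosen so far, so that $|X|<\kappa$. If $w_\alpha$ lies on an $\omega$-ray in $G-X$, choose an $S$--$w_\alpha$ path in $G-X$. An $\omega$-ray avoiding all chosen paths would contain some $w_\alpha$, but then $w_\alpha$ was put on a path in step $\alpha$. So the paths devour $\omega$, and Theorem~\ref{main} applies.
\end{proof}

\section{Criteria}

For Theorem~\ref{criteria} we need two lemmas. The first is a form of the extension step for normal trees, which also underlies the argument in \cite{G}.

\begin{lemma}\label{step}
Let $\varepsilon$ be an end of a graph $H$, let $P$ be a finite initial segment of an $\varepsilon$-ray, and let $v\in V(H)$. Then $P$ extends to a finite initial segment $P'$ of an $\varepsilon$-ray such that every $\varepsilon$-ray containing $v$ meets $P'$.
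\end{lemma}

\begin{proof}
It suffices to extend $P$ to a path $P'$ such that $C(V(P'),\varepsilon)$ contains a neighbour of the last vertex of $P'$ but does not contain $v$. If $v\notin C_0:=C(V(P),\varepsilon)$, take $P':=P$. Otherwise extend $P$ by a path $z_1\dots z_k$ in $C_0$ with $z_k=v$. Put $C_i:=C(V(P)\cup\{z_1,\dots,z_i\},\varepsilon)$, and let $i\ge1$ be minimal with $v\notin C_i$. Since $v\in C_{i-1}$, the whole path $z_i\dots z_k$ lies in $C_{i-1}$. So $C_i$ is a component of $C_{i-1}-z_i$ and contains a neighbour of $z_i$. Take $P':=Pz_1\dots z_i$.
\end{proof}

\begin{lemma}\label{local}
Let $S$ be feasible for an end $\omega$ of $G$, and let $g$ be a hull function. Suppose that, for every $g$-closed set $X$, each component $C$ of $G-X$ containing an $\omega$-ray has one of the following properties.
\begin{enumerate}
\item[(a)] $C$ meets $S$, and any two $\omega$-rays in $C$ are equivalent in $C$.
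\item[(b)] For every finite set $K$, each component of $C-K$ containing an $\omega$-ray meets~$S$.
\end{enumerate}
Then some $S$-system devours $\omega$.
\end{lemma}

\begin{proof}
Consider the pairs $(X,\cD)$ such that $X$ is $g$-closed, $\cD$ is an $S$-system in $G[X]$, and every $\omega$-ray that meets $X$ meets $\bigcup\cD$. Order them by inclusion in both coordinates. The pair $(\emptyset,\emptyset)$ qualifies, and so does the union of any chain. By Zorn's lemma there is a maximal pair $(X,\cD)$. It suffices to show that $X=V(G)$, so suppose that there is a vertex $v_0\notin X$.

In each component $C$ of $G-X$ that contains an $\omega$-ray we maintain a finite set of disjoint finite paths starting in $S$, initially empty. If $C$ satisfies (a), there will be at most one path, and it will be an initial segment of an $\omega$-ray in $C$. To \textit{treat} a vertex $v\notin X$, we consider its component $C$ of $G-X$ and proceed as follows.
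\begin{itemize}
\item If $C$ contains no $\omega$-ray, do nothing.
\item Suppose that $C$ contains an $\omega$-ray and satisfies (a). Then the $\omega$-rays in $C$ form an end of $C$. If $C$ has no path yet, start one at any vertex of $S$ in~$C$. Extend the path by Lemma~\ref{step} so that it meets every $\omega$-ray in $C$ that contains $v$. Then extend it further, along an $\omega$-ray in $C$, to a new vertex of~$W$.
\item In the remaining case $C$ satisfies (b). Let $K$ be the set of vertices on its paths. If $v$ lies on an $\omega$-ray in $C-K$, add an $S$--$v$ path in $C-K$.
\end{itemize}
After this, every $\omega$-ray in $G-X$ that contains $v$ meets one of the paths.

Start with $Y:=\{v_0\}$ and perform a sequence of treatments of vertices of $Y$, indexed by $\N$. After treating $v$, add to $Y$ the set $g(v)\setminus X$ and all vertices of the current paths. Schedule the treatments so that every vertex that ever enters $Y$ is treated infinitely often.

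For the final set $Y$, the union $X\cup Y$ is $g$-closed. Each path started in a component satisfying (a) has grown into a ray that meets $W$ infinitely often, which is an $\omega$-ray by Lemma~\ref{limit}. Adding these rays and the finite paths in the other components to $\cD$ gives an $S$-system $\cD'$ in $G[X\cup Y]$. An $\omega$-ray that meets $X\cup Y$ either meets $X$, or lies in $G-X$ and contains a treated vertex. In both cases it meets $\bigcup\cD'$. Thus $(X\cup Y,\cD')$ contradicts the maximality of $(X,\cD)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria}]
Suppose that $\cR'$ witnesses (ii). Given $w\in W$, follow the ray of $\Rmax$ containing $w$ forwards from $w$ to the first vertex of $\bigcup\cR'$. Such a vertex exists since $\cR'$ devours $\omega$. From there follow the ray of $\cR'$ back to $S$, and call the resulting path $P_w$. If $v\in P_w$, then the ray of $\Rmax$ containing $w$ either contains $v$ or meets the ray of $\cR'$ containing $v$. For fixed $v$, this leaves only countably many possibilities for $w$. So (iii) holds.

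Now let $(P_w)_{w\in W}$ be any family as in (iii). Then $h(v):=\{w\in W\;;\;v\in P_w\}$ defines a hull function, and:
\begin{enumerate}
\item[$(\dagger)$] If $X$ is $h$-closed and $w\in W\setminus X$, then $P_w$ avoids $X$.
\end{enumerate}

Assume that the family is point-finite. Let $X$ be $h$-closed, let $K$ be finite, and let $Q$ be an $\omega$-ray in $G-X-K$. It contains infinitely many vertices $w\in W$. Their paths $P_w$ avoid $X$ by $(\dagger)$, and all but finitely many avoid $K$. So the component of $G-X-K$ containing $Q$ meets $S$. This verifies (b) for $g:=h$, and (ii) follows from Lemma~\ref{local} and Theorem~\ref{main}.

Assume instead that $\omega$ is tame, as witnessed by $f$, and put $g(v):=f(v)\cup h(v)$. Let $X$ be $g$-closed. A component of $G-X$ containing an $\omega$-ray meets $W$, and hence meets $S$ by $(\dagger)$. As $X$ is $f$-closed, this component satisfies (a). Again Lemma~\ref{local} and Theorem~\ref{main} give (ii).
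\end{proof}

For tame ends of degree $\aleph_1$, the stationary behaviour seen in the first example is the only obstruction.

\begin{corollary}
Let $\omega$ be a tame end of $G$ of degree $\aleph_1$. A feasible set $S$ fails to be a devouring start set if and only if there is an increasing continuous sequence $(X_\alpha)_{\alpha<\aleph_1}$ of countable vertex sets, whose union contains $W$, such that for stationarily many $\alpha$ some component of $G-X_\alpha$ contains an $\omega$-ray but no vertex of $S$.
\end{corollary}

\begin{proof}
Given a sequence, call $\alpha$ \textit{bad} if $G-X_\alpha$ has such a component. If $S$ is a devouring start set, take $h$ as in the previous proof. Since its values are countable subsets of $W$, the indices $\alpha$ for which $X_\alpha$ is $h$-closed form a closed unbounded set. By $(\dagger)$, none of them is bad.

For the converse write $\Rmax=\{M_\beta\;;\;\beta<\aleph_1\}$. Put $X_0:=\emptyset$ and take unions at limits. Choose $X_{\beta+1}\supseteq X_\beta\cup V(M_\beta)$ countable so that it contains every ray of $\Rmax$ that it meets and, for all $\alpha\le\beta$ and $w\in W\cap X_\beta$, contains a $w$--$S$ path of $G-X_\alpha$ if there is one.

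Suppose that some closed unbounded set $I$ contains no bad index. As $0$ is not bad, we may assume $0\in I$. For $w\in W$, let $\alpha(w)$ be the largest $\alpha\in I$ with $w\notin X_\alpha$, which exists by continuity. The ray of $\Rmax$ through $w$ avoids $X_{\alpha(w)}$, so there is a $w$--$S$ path $P_w$ in $G-X_{\alpha(w)}$. By construction we can choose it inside $\bigcup_{\gamma\in I}X_\gamma$. If $P_w$ meets $X_\gamma$ with $\gamma\in I$, then $\alpha(w)<\gamma$ and hence $w\in X_\gamma$. So the family $(P_w)_{w\in W}$ is point-countable, and $S$ is a devouring start set by Theorem~\ref{criteria}.
\end{proof}

Finally, in every degree, condition (iii) is an ordinary transversal problem. Consider the following subsets of $V(G)\times\N\times\N$. For $w\in W$ let $A_w:=\{w\}\times\N\times\N$, and for each triple $x=(v,n,k)$ with $v\notin S$ let
\[
A_x:=\{x\}\cup\{(u,n-1,\ell)\;;\;n\ge1,\ uv\in E(G),\ \ell\in\N\}.
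\]
Then (iii) holds if and only if this family has an injective choice function $m$.

Indeed, given (iii), lift each vertex $v$ of $P_w$ to $(v,n,k)$, where $n$ is the length of the rest of $P_w$ and different paths through $v$ receive different values of $k$. Let $m$ send $w$ to the first vertex of the lift of $P_w$, each non-final vertex of a lifted path to its successor, and every other triple in its domain to itself. Conversely, given $m$, consider the sequences $m(w),m(m(w)),\dots$ for $w\in W$. By injectivity they are pairwise disjoint and contain no fixed point of $m$. Their second coordinates therefore decrease, so they end in $S\times\N\times\N$. Their projections to $G$ form a point-countable family of walks to $S$, which contain paths as in (iii).

Thus, for tame ends of any degree, Theorem~\ref{criteria} reduces the problem to the existence of a transversal, for which Aharoni, Nash-Williams and Shelah~\cite{ANS} have given a complete criterion by obstructions.

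\end{document}
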